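# One-way definability of two-way transducers in polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baschenis, Gauwin, Muscholl and Puppis decide in doubly exponential space whether a functional two-way transducer is equivalent to a one-way transducer. This bound was later lowered to exponential space. We show that the problem is PSPACE-complete. The upper bound extends to finite-valued transducers, and in fact holds whenever inputs of length $m$ have $o(m)$ outputs. With $O(m)$ outputs the problem is undecidable. When an equivalent one-way transducer exists, we construct one of size $2^{2^{O(n)}|T|^{O(1)}}$, where $n$ is the number of states of the given transducer $T$. The dependence on $n$ is optimal.

## 1. Introduction

Two-way transducers can reverse and duplicate parts of their input, which one-way transducers cannot do. The price is that the input must remain available throughout the computation. The *one-way definability* problem asks whether a given two-way transducer can be replaced by a non-deterministic one that reads its input once, from left to right.

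Filiot, Gauwin, Reynier and Servais [6] proved the problem decidable for functional transducers, with a non-elementary algorithm and a PSPACE lower bound. Baschenis, Gauwin, Muscholl and Puppis [1] obtained a 2EXPSPACE algorithm and an equivalent one-way transducer of triply exponential size. For sweeping transducers both of their bounds are one exponential lower. Jecker's Ramsey theorem for monoids [10] was then used to save that exponential in the general case too [12]. To our knowledge EXPSPACE has remained the best upper bound, even for sweeping transducers.

In this paper we show that polynomial space suffices. We also remove the assumption of functionality, locate the point where decidability is lost, and show that the worst-case number of states of the one-way transducer is $2^{2^{\Theta(n)}}$ for transducers of size polynomial in $n$.

As in [1], the characterization says that output produced against the order of the input must be periodic. The polynomial-space algorithm comes from an exchange of quantifiers: the period can be chosen from a crossing sequence alone, before the run is known. The optimal size comes from a pumping lemma that uses matrix rank in place of a Ramsey argument.

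**Related work.** Inversions and their analysis through Fine and Wilf's theorem come from [1]. Our version of inversions refers to a cut rather than to loops, and resembles the crosses used in [3] for the origin semantics. Comparing two outputs by a finite automaton, up to displacements inside periodic factors, is also the idea behind the delay of [8]. The matrix factorization in Lemma 4.3 is the one used for connectivity problems on graphs of small treewidth [2, 4]; the rank of this matrix was studied earlier in [13]. Lemma 5.2 uses a pumping pattern familiar from Weber's work on finite valuedness [14]. Finite valuedness of two-way transducers is itself decidable in PSPACE [7, 15]. Undecidability of one-way definability without any restriction on the number of outputs was proved in [1].

**Overview.** Section 2 fixes notation and Section 3 states the results. Section 4 proves the pumping lemmas, and Section 5 applies them to inversions. Section 6 completes the characterization and builds the one-way transducer. Section 7 treats complexity and undecidability. The proofs do not depend on the results of [1] or [10].

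## 2. Preliminaries

We use the model of [1]. An input is a word whose first letter is $\vdash$ and whose last letter is $\dashv$; these endmarkers occur nowhere else. A *two-way transducer* $T$ has a finite set $Q$ of states, sets of initial and final states, and finitely many transitions $(q,a,w,q',d)$. Such a transition reads $a$ in state $q$, outputs $w\in\Gamma^*$, enters $q'$, and moves in direction $d\in\{\leftarrow,\rightarrow\}$. There are no left moves on $\vdash$. A run is *successful* if it starts on $\vdash$ in an initial state and ends by moving right from $\dashv$ into a final state.

A transducer is *one-way* if it has no left moves, and *sweeping* if it changes direction only on endmarkers. Inclusion and equivalence refer to the input-output relations. A transducer is *one-way definable* if it is equivalent to a one-way transducer.

The size $|T|$ counts states, alphabets, and transitions with their outputs. Throughout, $n=|Q|$, and $C$ is the maximal length of the output of a transition, taken to be at least $1$.

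**Crossing sequences.** An input of length $m$ has *cells* $1,\dots,m$ and *cuts* $0,\dots,m$, where cell $x$ lies between cuts $x-1$ and $x$. We view a successful run as a directed path through *crossings* $(x,q,d)$, meaning that the head passes cut $x$ in direction $d$ and arrives in state $q$. The path begins at cut $0$ and ends at cut $m$.

We subdivide each transition with output $w$ into $|w|+2$ edges. The first and last are silent, and each of the others carries one letter of $w$. The new vertices are called *points*. These edges, letters and points *belong* to the cell read by the transition. A *segment* is a subpath whose ends are points or ends of the run. We write $\mathrm{out}(\pi)$ for the output of a segment $\pi$. A cell is *productive* for $\pi$ if some letter of $\pi$ belongs to it.

A run is *normalized* if it repeats no crossing. It then has at most $2n$ crossings per cut, at most $2n$ transitions per cell, and at most
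$$E=2nC$$
letters per cell. From now on, a *run of $T$* means a normalized successful run.

The *crossing sequence* at cut $x$ lists the pairs $(q,d)$ of the crossings at $x$ in run order. These crossings split the run into *left pieces* and *right pieces*, which alternate. Accordingly, the output factorizes as
$$a_0\,b_0\,a_1\,b_1\cdots a_k\,b_k\qquad(k<n),\tag{1}$$
where the $a_i$ are produced to the left of $x$ and the $b_i$ to its right.

The *slice* of a cell consists of its input letter and the ordered list of transitions executed on it. A slice determines the crossing sequences on both sides of its cell. The *code* of a run is the word formed by its slices.

By the classical crossing-sequence construction [9], codes are recognized by an automaton whose states are crossing sequences. This *code automaton* checks that slices are well formed, that adjacent slices agree on their common cut, and that the conditions at the two ends hold. In particular, if two runs have the same crossing sequence at two cuts, then the left pieces of one and the right pieces of the other, interleaved as in (1), form a run.

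**Valuedness.** Let $\mathrm{val}_T(m)$ be the maximal number of outputs of $T$ on an input of length at most $m$. We say that $T$ has *sublinear valuedness* if $\mathrm{val}_T(m)=o(m)$. This covers *functional* transducers ($\mathrm{val}_T\le1$) and *finite-valued* transducers ($\mathrm{val}_T$ bounded).

For such a transducer, the portion of a successful run between two occurrences of a crossing has empty output, since otherwise iterating it would give infinitely many outputs on one input. That portion can therefore be deleted. Hence normalized runs realize the whole relation.

**Periods.** A number $p\ge1$ is a *period* of a word $w$ if $w[i]=w[i+p]$ whenever both letters exist. Let $\mathrm{per}(w)$ be the least period. Fine and Wilf's theorem [5] implies that a word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$.

**Lemma 2.1.** *Let $K\ge1$.*

1. *If $\mathrm{per}(w)\le K$ and $z$ is a factor of $w$ with $|z|\ge2K$, then $\mathrm{per}(z)=\mathrm{per}(w)$.*
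2. *If $\mathrm{per}(w)>K$, then $w$ has a factor of length at most $2K+1$ whose least period exceeds $K$.*
3. *If $|z|,|z'|\ge2K$, and both $zyz'$ and $zy'z'$ have least period at most $K$, then $\mathrm{per}(z)$ divides $|y'|-|y|$.*

*Proof.* (1) Clearly $\mathrm{per}(z)\le\mathrm{per}(w)$, and $z$ has period $g=\gcd(\mathrm{per}(z),\mathrm{per}(w))$. Since $g$ divides $\mathrm{per}(w)$ and $|z|\ge\mathrm{per}(w)$, it is also a period of $w$. So all three numbers are equal.

(2) We may assume $|w|>2K+1$. If there were no such factor, then by (1) consecutive factors of length $2K+1$ would have the same least period. This common value would be a period of $w$.

(3) Both words have least period $p=\mathrm{per}(z)$, so both are prefixes of $v^\omega$, where $v$ is the prefix of $z$ of length $p$. Thus $z'$ occurs in $v^\omega$ at two offsets differing by $d=|y'|-|y|$. As $|z'|\ge p$, the word $v$ is invariant under rotation by $d$. Hence $\gcd(p,d)$ is a period of $z$, and it equals $p$. ∎

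## 3. One-way definability: overview

The following example shows the roles of periodicity and valuedness.

**Example 3.1.** Consider inputs $c^sd^t$, omitting endmarkers.

1. A transducer that outputs $(ab)^t$ on a first pass and $(ab)^s$ on a second is one-way definable. The two contributions commute.
2. A transducer that outputs $a^tba^s$ is not one-way definable. The letter $b$ breaks the periodicity between the two contributions (see Theorem 3.4).
3. Extend the second transducer so that it can also output every $a^iba^{s+t-i}$ with $0\le i\le s+t$. It becomes one-way definable, although it keeps its non-periodic runs. Its valuedness is linear.

Our main result is the following.

**Theorem 3.2.** *Let $T$ be a two-way transducer of sublinear valuedness with $n$ states.*

1. *One-way definability of $T$ can be decided in space polynomial in $|T|$. The problem is PSPACE-complete, and is hard already for deterministic sweeping transducers.*
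2. *In time $2^{2^{O(n)}|T|^{O(1)}}$ one can construct a one-way transducer $T'\subseteq T$ that is equivalent to $T$ if and only if $T$ is one-way definable.*

*For sweeping transducers with $\mathrm{val}_T(m)=O(m)$, one-way definability is undecidable.*

Neither algorithm needs a bound on the valuedness as input.

The term $2^{O(n)}$ in the second item is optimal. To see this we use the functions of [1], which are implemented there by sweeping transducers of quadratic size.

**Proposition 3.3.** *For every $k\ge1$ there is a one-way definable deterministic two-way transducer of size $O(k)$ such that every equivalent one-way transducer has at least $2^{2^{k-1}-1}$ states.*

*Proof.* Let $[i]$ be the $k$-bit encoding of $i$, least significant bit first. Consider the function $u\mapsto uu$ on the words
$$u=c_0[0]\,c_1[1]\cdots c_{2^k-1}[2^k-1],\qquad c_i\in\{a,b\}.$$
Its domain is finite, so it is one-way definable.

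A two-way transducer checks the block lengths, that the first encoding is $0^k$, and that only the last is $1^k$. It checks the increments bit by bit: it moves $k+1$ cells to the right, compares, and comes back, remembering the carry. It then copies the input twice. All this takes $O(k)$ states.

Now take an equivalent one-way transducer, and the $2^{2^{k-1}}$ inputs whose two halves carry the same sequence of letters $c_i$. For each such input $u$, fix a successful run. Record its state in the middle of the input, and whether it has output at least $|u|$ letters by then.

Suppose $u=u_1u_2$ and $u'=u_1'u_2'$, split into halves, have the same record. If the recorded answer is yes, the output on $u_1u_2'$ begins with $u$, so $u_2=u_2'$. If it is no, the output on $u_1'u_2$ ends with $u$, so $u_1=u_1'$. In both cases $u=u'$. Hence each state serves at most two of these inputs. ∎

**Roadmap.** We fix the constants
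$$R=2^{8n},\qquad P=RE,\qquad B=(P+10)P.$$
Theorem 3.2 rests on the characterization below. Inversions are defined in Section 5, and critical words in Section 6. Both describe the output lying between a long contribution from the right of a cut and a later long contribution from its left.

**Theorem 3.4.** *For a two-way transducer $T$ of sublinear valuedness, the following are equivalent.*

- **P1.** *$T$ is one-way definable.*
- **P2.** *The core of every $(B,B)$-inversion has least period at most $P$.*
- **P3.** *For every crossing sequence $c$ and all $i<j<n$, some $p\le P$ is a period of all critical words of type $(c,i,j)$.*

Section 5 proves P1 ⇒ P2, and Section 6 proves P2 ⇒ P3 ⇒ P1. The decision procedure tests P3.

## 4. Pumping two-way runs

Marking $h$ points of a run $\rho$ divides it into $h+1$ segments, called *parts*. We colour each edge and crossing by the index of its part. The *profile* of a cut is the unordered set of triples (state, direction, colour) of its crossings. An interval of cells is *free* if it contains no endmarker and no marked point.

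Let $L$ be a free interval whose two borders have the same profile. Replace the portion of $\rho$ in $L$ by $s\ge1$ consecutive copies, and at each junction identify crossings with the same state and direction. Call the resulting graph $\rho^{L,s}$. It consists of a path from the initial to the final crossing, possibly together with some cycles.

If there are no cycles, then $\rho^{L,s}$ is a run on the pumped input. Along it the colour changes only at the marked points, each of which still occurs exactly once. Therefore:

- **(a)** Each part consists of its old edges outside $L$ and $s$ copies of its edges inside $L$, possibly in a new order.
- **(b)** Each part keeps its first and last edge.
- **(c)** A part with no edge in $L$ is unchanged.

We find intervals to pump by counting.

**Lemma 4.1.** *Suppose at most $f$ cells are forbidden, and a segment $\pi$ has at least $(f+1)rE$ letters. Then some interval without forbidden cells contains $r$ cells productive for $\pi$, including its first and last cell.*

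*Proof.* At least $(f+1)r-f>(f+1)(r-1)$ productive cells are not forbidden. They lie in at most $f+1$ intervals without forbidden cells. One of these contains $r$ of them, and we trim it at both ends. ∎

In particular, if $\pi$ lies on one side of a cut, so does the interval.

**Loops.** A *loop* is a free interval whose borders have the same profile and the same crossing sequence. Repeating the slices of a loop preserves acceptance by the code automaton. So $\rho^{L,s}$ is a run for every $s\ge1$, and disjoint loops can be pumped independently.

**Lemma 4.2.** *For every $h$ there is a number $R_h$ with the following property. In a run with at most $h$ marked points, every free interval with $R_h$ cells productive for a part $\pi$ contains a loop with a cell productive for $\pi$.*

*Proof.* Take $R_h$ larger than the number of coloured crossing sequences. The right borders of two productive cells then have the same coloured crossing sequence. ∎

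**Doubling without loops.** There are $2^{\Theta(n\log n)}$ crossing sequences, too many for the bound we want. If one additional copy is enough, we can ignore the order of the crossings.

**Lemma 4.3.** *Let $\rho$ have at most six marked points, and let $J$ be a free interval with at least $R$ cells productive for a part $\pi$. Then there is an interval $L\subseteq J$ such that $\rho^{L,2}$ is a run in which $\pi$ has gained at least $1$ and at most $P$ letters.*

*Proof.* Take the first $R$ productive cells of $J$. Their right borders and the left border of $J$ give $R+1$ cuts. Between any two of these cuts, $\pi$ has at least $1$ and at most $RE=P$ letters.

With seven colours there are at most $8^{2n}$ profiles. So some set $Y$ of more than $4^n$ of these cuts has a common profile. Let $X^\rightarrow$ and $X^\leftarrow$ be the sets of its rightward and leftward crossings, each of size at most $n$. Let $*$ be a new symbol that stands for both ends of the run. For $y\in Y$, following the left pieces and the right pieces at $y$ gives bijections
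$$\sigma_y:X^\leftarrow\cup\{*\}\to X^\rightarrow,\qquad \tau_y:X^\rightarrow\to X^\leftarrow\cup\{*\}.$$

Define a $Y\times Y$ matrix $M$ over $\mathbb F_2$ by setting $M[y,x]=1$ exactly when the permutation $\tau_x\circ\sigma_y$ has a single cycle. Since $\rho$ is a path, the diagonal entries are $1$. For $x<y$, let $L$ be the interval between $x$ and $y$. The graph $\rho^{L,2}$ joins the left pieces at $y$ to the right pieces at $x$, so it is a run exactly when $M[y,x]=1$.

A permutation of $X^\leftarrow\cup\{*\}$ with $c$ cycles has $2^{c-1}$ invariant subsets that avoid $*$. This number is odd exactly when $c=1$. Hence, over $\mathbb F_2$,
$$M[y,x]=\sum_{Z\subseteq X^\leftarrow,\ Z'\subseteq X^\rightarrow}[\sigma_y(Z)=Z']\cdot[\tau_x(Z')=Z],$$
where brackets denote truth values. Thus $M$ has rank at most $4^n<|Y|$.

If $M[y,x]$ vanished for all $x<y$, then $M$ would be triangular with unit diagonal, and would have rank $|Y|$. So $M[y,x]=1$ for some $x<y$. ∎

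## 5. Combinatorics of inversions

**Definition 5.1.** Let $D,D'\ge1$. A *$(D,D')$-inversion* of a run consists of a cut $x$ and three consecutive segments $\beta,\gamma,\alpha$, in this order, such that:

- $\beta$ lies to the right of $x$ and has at least $D$ letters;
- $\alpha$ lies to the left of $x$ and has at least $D'$ letters.

Its *core* is $\mathrm{out}(\gamma)$. We write $\mathrm{Per}(D,D')$ if, in all runs of $T$, the core of every $(D,D')$-inversion has least period at most $P$.

Thus P2 is $\mathrm{Per}(B,B)$. We first prove $\mathrm{Per}(D,D)$ for some large $D$, and then lower the thresholds.

**Outputs of one-way transducers.** Apart from normalization, the next lemma is the only use of sublinear valuedness.

**Lemma 5.2.** *Let $S$ be a one-way transducer of sublinear valuedness. Let $u_1,u_2$ be words, with $u_2$ non-empty and free of endmarkers. There is $K\ge1$ such that, for all $s$ and all non-empty $v$, every output of $S$ on $u_1u_2^sv$ has the form $w_1w_2w_3$ with*
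$$|w_1|\le K,\qquad \mathrm{per}(w_2)\le K,\qquad |w_3|\le K|v|.$$

*Proof.* Form a finite graph on the states of $S$, with one edge for each computation on $u_2$, labelled by its output. Call a state *active* if it lies on a closed walk with non-empty output. Fix such a walk for every active state $q$, and let $y_q$ be its output. By taking powers, we may assume that these walks all have the same number of edges.

A walk without active inner vertices cannot repeat an edge with non-empty label, so its output has bounded length.

A successful run on $u_1u_2^sv$ induces a walk with $s$ edges. If this walk has no active state, take $w_2=\varepsilon$ and split the output where the walk ends. Otherwise, split the output as $w_1w_2w_3$ at the first and last occurrences of active states, say $q$ and $q'$. In both cases the bounds on $w_1$ and $w_3$ hold for a suitable $K$.

In the second case, for every $N$ the words
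$$w_1\,y_q^{\,r}\,w_2\,y_{q'}^{\,N-r}\,w_3\qquad(0\le r\le N)$$
are outputs on a single input of length $O(N)$. For large $N$, two of them coincide. Cancelling gives $y_q^{\,d}w_2=w_2\,y_{q'}^{\,d}$ for some $d\ge1$. So $w_2$ is a prefix of $y_q^\omega$, and it suffices to take $K\ge|y_q|$ for all active $q$. ∎

**Inversions and periodicity.** The constant $K$ depends on the one-way transducer, over which we have no control. Lemma 4.3 lets us replace it by $P$.

**Lemma 5.3.** *If $T$ has sublinear valuedness and is one-way definable, then $\mathrm{Per}(D,D)$ holds for some $D$.*

*Proof.* Let $S$ be an equivalent one-way transducer. Put $h=4P+6$ and $D=(h+3)R_hE$. Suppose that the core of a $(D,D)$-inversion $(x,\beta,\gamma,\alpha)$ has least period greater than $P$. By Lemma 2.1(2), it has a factor $w_0$ with $|w_0|\le2P+1$ and $\mathrm{per}(w_0)>P$.

*Pumping both sides.* Mark the ends of $\beta$ and $\alpha$, and both ends of every edge carrying a letter of this occurrence of $w_0$. There are at most $h$ marks. Forbid the marked cells and the two endmarker cells. Lemmas 4.1 and 4.2 give a loop $L_1$ to the left of $x$ containing a letter of $\alpha$, and a loop $L_2$ to the right of $x$ containing a letter of $\beta$.

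Take $s$ copies of $L_1$ and $t$ copies of $L_2$. The input becomes $u_1u_2^sv_t$, where $u_2$ is the content of $L_1$. Now $\alpha$ has at least $s$ letters, and $\beta$ has at least $t$ letters and lies within $v_t$. The word $w_0$ still occurs between them, because its letters are one-edge parts outside the loops and the parts separating them stay silent.

Let $K$ be given by Lemma 5.2 for $S,u_1,u_2$. Put
$$N=4n+1,\qquad f=4KN+2,\qquad t=K+4KN+(f+1)P,\qquad s=2K|v_t|.$$
Let $\rho_1$ be the pumped run for these values, with its marks erased.

*Doubling once more.* Skip the first $K$ letters of $\beta$ in $\rho_1$. In the remainder of $\beta$, choose successive edge-disjoint segments
$$\zeta_1,\dots,\zeta_N,\ \pi,\ \zeta'_1,\dots,\zeta'_N.$$
Here $\pi$ has $(f+1)P$ letters, and each of the others has $2K$ letters and begins and ends with a letter. Forbid the endmarker cells and the cells productive for some $\zeta_i$ or $\zeta_i'$. Lemma 4.1 gives an interval $J$ within $v_t$ that avoids these cells and has $R$ cells productive for $\pi$.

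Every $\zeta_i$ has an edge outside $J$. If it also has an edge in $J$, it uses one of the at most $4n$ crossings at the borders of $J$. Hence some $\zeta_i$ has no edge in $J$, and likewise some $\zeta'_j$. Let $z$ and $z'$ be their outputs, and let $y$ be the output between them.

Mark the four ends of these two segments, and apply Lemma 4.3 to $J$ and the part between them. We obtain a run $\rho_2$ on an input $u_1u_2^sv'$ with $|v'|\le2|v_t|$. By (c), the factor $zyz'$ has become $zy'z'$, where
$$1\le|y'|-|y|\le P.\tag{2}$$

*Comparing periods.* In $\rho_1$, the output factor extending from $z$ to $w_0$, both included, is preceded by at least $K$ letters and followed by at least $s$ letters. By Lemma 5.2 its least period is at most $K$. Lemma 2.1(1) then gives $\mathrm{per}(z)\ge\mathrm{per}(w_0)>P$. This factor contains $zyz'$, so $\mathrm{per}(zyz')\le K$.

By (a), in $\rho_2$ the factor $zy'z'$ is also preceded by at least $K$ letters and followed by at least $s\ge K|v'|$ letters. So $\mathrm{per}(zy'z')\le K$. By Lemma 2.1(3), $\mathrm{per}(z)$ divides $|y'|-|y|$. This contradicts (2). ∎

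**Lowering the thresholds.** Doubling may reorder the letters inside a part. It does, however, preserve a mismatch between the two ends of a part whose length does not change. Put $B_0=(P+8)P$.

**Lemma 5.4.** *$\mathrm{Per}(D,D')$ implies both $\mathrm{Per}(B_0,D'+2P)$ and $\mathrm{Per}(D+2P,B_0)$.*

*Proof.* Suppose that $(x,\beta,\gamma,\alpha)$ is a $(B_0,D'+2P)$-inversion whose core has least period greater than $P$. Let $z$ consist of the first $2P$ letters of $\alpha$, and put $p=\min(\mathrm{per}(z),P)$. Since $p$ is not a period of the core, $\gamma$ contains a segment $\delta$ with $p+1$ letters whose first and last edges carry different letters.

Mark the ends of $\beta$, $\delta$ and $\alpha$. Forbid the endmarker cells, the cells of the ends of $\beta$ and $\alpha$, and the cells productive for $\delta$. At most $P+7$ cells are forbidden. Lemma 4.1 gives a free interval $J$ to the right of $x$, with no letter of $\delta$ and with $R$ cells productive for $\beta$.

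Apply Lemma 4.3 to $J$ and $\beta$. In the new run the enlarged interval has all the properties just listed, so we can repeat until $\beta$ has at least $D$ letters. Throughout, $\beta$ stays to the right of $x$ by (a), and $\alpha$ is unchanged by (c). By (a) and (b), $\delta$ still has $p+1$ letters, of which the first and last differ.

In the final run, transfer the first $2P$ letters of $\alpha$ to the core. This gives a $(D,D')$-inversion whose core $w$ contains both $\mathrm{out}(\delta)$ and $z$. By assumption $\mathrm{per}(w)\le P$, so Lemma 2.1(1) gives $\mathrm{per}(w)=\mathrm{per}(z)=p$. The two ends of $\delta$ contradict this.

For the second implication, let $z$ consist of the last $2P$ letters of $\beta$, and enlarge $\alpha$ by doubling intervals to the left of $x$. The argument is otherwise identical. ∎

Starting from Lemma 5.3, we obtain
$$\mathrm{Per}(D,D)\ \Rightarrow\ \mathrm{Per}(B_0,D+2P)\ \Rightarrow\ \mathrm{Per}(B_0+2P,B_0).$$
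Since $B=B_0+2P$, this proves P1 ⇒ P2.

## 6. The characterization

**From periodic inversions to common periods.** Put $A=B+2P$.

**Definition 6.1.** Consider a run and a cut with crossing sequence $c$ and factorization (1). A pair $i<j$ is *critical* at this cut if $|b_i|\ge A$ and $|a_j|\ge A$. Its *critical word* is
$$b_i\,a_{i+1}\cdots b_{j-1}\,a_j$$
with the first $B$ and the last $B$ letters removed. The *type* of this word is $(c,i,j)$.

**Proposition 6.2.** *P2 implies P3.*

*Proof.* Every critical word is the core of a $(B,B)$-inversion, so its least period is at most $P$.

Let $W$ and $W'$ be critical words of the same type, arising in runs $\rho$ and $\rho'$. Join the left pieces of $\rho$ to the right pieces of $\rho'$. The resulting run has a critical word $W''$ of that type too. It shares its last $2P$ letters with $W$, since they lie in $a_j$. It shares its first $2P$ letters with $W'$, since they lie in $b_i$. Lemma 2.1(1) gives
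$$\mathrm{per}(W)=\mathrm{per}(W'')=\mathrm{per}(W').$$
So all critical words of one type have the same least period. ∎

**Measuring runs with automata.** A non-deterministic finite automaton (NFA) reading the code of a run can guess a point and determine which edges precede it. At each cut, it guesses how many crossings precede the point. In each slice, it labels the edges "before" or "after", in agreement with the guesses at the two borders. It requires the label to switch from "before" to "after" at the chosen point and to change nowhere else. Since the run is a path, only the correct labelling passes these checks. The cost is a factor $O(n)$ in the number of states.

The NFA can do this for any fixed number of points, and can also guess a cut $x$. It can then count the letters between two chosen points, or only those on a given side of $x$. Counting is done up to a threshold or modulo a number. The first and last points of $b_i$'s and $a_j$'s pieces, for $i<j$, can be recognized in the slices adjacent to $x$. So the NFA can also check that $(i,j)$ is critical at $x$ and locate both ends of its critical word.

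With a fixed number of points and counters, and with thresholds and moduli in $O(nB)$, the number of states is polynomial in $B$ and $|T|$. We call an NFA of this kind a *measuring automaton*. Its behaviour on words that are not codes is irrelevant.

**From common periods to a one-way transducer.** The one-way transducer will guess a run. On each cell it will emit as many letters as that run produces there, and it will guess what these letters should be.

An *annotation* of a run adds to the slice of each cell $x$:

- a word $g_x\in\Gamma^*$ whose length is the number of letters belonging to that cell;
- a table of numbers $p_x(i,j)\in\{1,\dots,P\}$, for $i<j<n$.

Let $w$ be the output of the run and let $g=g_1\cdots g_m$, so that $|g|=|w|$. The annotation has an *output error* if $g\ne w$. It has a *table error* if some pair $(i,j)$ is critical at a cut $x$ and $p_x(i,j)$ is not a period of its critical word.

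**Lemma 6.3.** *There is a measuring automaton that accepts an annotated run exactly when it has an output error or a table error.*

*Proof.* To find a table error, the automaton guesses $x,i,j$ and two different letters at distance $p_x(i,j)$ in the critical word.

To find an output error, it guesses a cell $x$ and a position $r$ of $g$ that lies in $g_x$. Let $e=|g_1\cdots g_x|-r$, so $0\le e<E$. The number $e$, the letter $g[r]$, and any table entry that is needed are guessed at the start and verified at cell $x$.

For a position $t$ of $w$, define:

- $\mathrm{lft}(t)$, the number of positions greater than $t$ produced to the left of cut $x$;
- $\mathrm{rgt}(t)$, the number of positions at most $t$ produced to the right of cut $x$.

The number of letters produced to the left of $x$ is both $r+e$ and $t-\mathrm{rgt}(t)+\mathrm{lft}(t)$. Therefore
$$r-t=\mathrm{lft}(t)-\mathrm{rgt}(t)-e.\tag{3}$$

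Put $H=nA$. The automaton guesses a position $t$ with $w[t]\ne g[r]$, and accepts if one of the following two tests succeeds.

1. Both $\mathrm{lft}(t)$ and $\mathrm{rgt}(t)$ are at most $H+E$, and $\mathrm{lft}(t)-\mathrm{rgt}(t)=e$.
2. Some pair $(i,j)$ is critical at $x$, its critical word occupies an interval $[t_1,t_2]$ containing $t$, and
$$\mathrm{rgt}(t_1)\le H,\qquad \mathrm{lft}(t_1)\ge H+e,\qquad \mathrm{lft}(t_2)\le H\le\mathrm{rgt}(t_2),$$
$$\mathrm{lft}(t)-\mathrm{rgt}(t)\equiv e\pmod{p_x(i,j)}.$$

A measuring automaton can perform both tests.

*Soundness.* In the first test, (3) gives $t=r$, so there is an output error. In the second, (3) gives $t_1\le r\le t_2$ and $r\equiv t\pmod{p_x(i,j)}$. Unless there is a table error, it follows that $w[r]=w[t]\ne g[r]$.

*Completeness.* Suppose $w[r]\ne g[r]$, and take $t=r$. By (3), $\mathrm{lft}(r)=\mathrm{rgt}(r)+e$. If $\mathrm{rgt}(r)\le H$, the first test succeeds.

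Otherwise $\mathrm{rgt}(r)>H$ and $\mathrm{lft}(r)>H+e$. Then some right piece has more than $A$ letters at positions up to $r$, and some left piece has more than $A$ letters at positions after $r$. Let $i$ be least with $|b_i|\ge A$, and let $j$ be greatest with $|a_j|\ge A$. The pair $(i,j)$ is critical, and its interval satisfies $t_1\le r\le t_2$.

By the choice of $i$ and $j$, both $\mathrm{rgt}(t_1)$ and $\mathrm{lft}(t_2)$ are at most $(n-1)A+B+1\le H$. By monotonicity, $\mathrm{lft}(t_1)\ge\mathrm{lft}(r)$ and $\mathrm{rgt}(t_2)\ge\mathrm{rgt}(r)$. So the second test succeeds. ∎

**Proposition 6.4.** *Given $T$ of sublinear valuedness, one can construct in time $2^{2^{O(n)}|T|^{O(1)}}$ a one-way transducer $T'\subseteq T$ that is equivalent to $T$ whenever P3 holds.*

*Proof.* Complement the automaton of Lemma 6.3 by the subset construction, and intersect it with the code automaton. The result recognizes the annotated runs without errors. On each input letter, $T'$ guesses an annotated slice with that letter, advances this automaton, and outputs $g_x$.

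Since there are no output errors, $T'\subseteq T$. If P3 holds, every run has an annotation without errors: take the tables from P3, and cut the true output into words $g_x$ of the required lengths. Hence $T\subseteq T'$.

We have $B=2^{O(n)}C^2$, so the measuring automaton has $2^{O(n)}|T|^{O(1)}$ states. There are $2^{|T|^{O(1)}}$ crossing sequences and annotated slices. The bound on time and size follows. ∎

This proves P3 ⇒ P1, and completes the proofs of Theorem 3.4 and Theorem 3.2(2).

## 7. Complexity of the one-way definability problem

**Proposition 7.1.** *One-way definability is PSPACE-complete for two-way transducers of sublinear valuedness. Hardness holds for deterministic sweeping transducers.*

*Proof.* We test P3. Call a tuple $(c,i,j,p)$ *refuted* if some critical word of type $(c,i,j)$ has two different letters at distance $p$. A measuring automaton can look for a cut with crossing sequence $c$ at which this happens. So the tuple is refuted exactly when the product of that automaton with the code automaton is non-empty.

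The states of this product and the slices have descriptions of polynomial length, with counters written in binary. Its transitions can be checked in polynomial space. Non-emptiness is therefore in NPSPACE, which equals PSPACE.

The tuples $(c,i,j,p)$ with $p\le P$ also have polynomial length. We enumerate them, reusing space, and check that for every $(c,i,j)$ some $p$ is not refuted.

Hardness is known [6], and we include a short argument. Emptiness of an intersection of deterministic finite automata is PSPACE-complete [11]. On input $w\#v$, with $v\in\{a,b\}^*$, a deterministic sweeping transducer runs each automaton on $w$. If all accept it outputs $vv$, and otherwise it rejects. If the intersection is empty, the relation is empty and hence one-way definable. If not, the set of outputs is $\{vv:v\in\{a,b\}^*\}$. This set is not regular, whereas the set of outputs of a one-way transducer is. ∎

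It remains to show that $o(m)$ cannot be replaced by $O(m)$. The reduction combines Example 3.1 with the classical device of testing equality of two positions through the length of a unary output, as in [1, 16].

**Proposition 7.2.** *One-way definability is undecidable for sweeping transducers with $\mathrm{val}_T(m)=O(m)$.*

*Proof.* Let $\varphi,\psi$ be the morphisms of an instance of Post's correspondence problem, defined on an alphabet $\Sigma$ that does not contain $c$ or $d$. Let $\#$ be a new symbol. For $w\in\Sigma^+$, put $\ell(w)=|\psi(w)\#|$. Let $U(w)$ be the set of numbers $r+\ell(w)-r'$ such that position $r$ of $\varphi(w)\#$ and position $r'$ of $\psi(w)\#$ exist and carry different letters. Then
$$\ell(w)\in U(w)\iff\varphi(w)\ne\psi(w).\tag{4}$$

A one-way transducer can map $w$ to the words $a^k$ with $k\in U(w)$. It guesses the two positions and checks that their letters differ, treating $\#$ as the image of $\dashv$. It emits one $a$ for each position of $\varphi(w)\#$ up to $r$, and one for each position of $\psi(w)\#$ after $r'$.

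On input $c^sd^tw$, with $s,t\ge1$ and $w\in\Sigma^+$, let $T$ produce any of the following outputs:

1. $a^i\,b\,a^{s+t-i+\ell(w)}$, for $0\le i\le s+t$ and $i\ne s$;
2. $a^s\,b\,a^{t+k}$, for $k\in U(w)$;
3. $a^t\,b\,a^{s+\ell(w)}$.

The first two families are realized by one-way transducers. The third is realized with two left-to-right passes. The total number of outputs is linear in the input length.

Suppose the instance has no solution. Then output 3 belongs to family 1 when $s\ne t$, and to family 2 when $s=t$, by (4). So $T$ is one-way definable.

Suppose now that $w$ is a solution, and that a one-way transducer $S$ is equivalent to $T$. Take $s=t$ larger than the number of states of $S$, and a successful run of $S$ producing output 3. If $b$ is emitted after the last $c$ has been read, choose a cycle of this run within $c^s$. Otherwise choose a cycle within $d^t$.

The cycle reads some number $e\ge1$ of letters and emits $a^{e'}$. For our fixed $w$, all output lengths differ from $s+t$ by a bounded amount, so iterating the cycle shows that $e'=e$. Repeating the cycle once therefore gives a pair
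$$\big(c^{s'}d^{t'}w,\ \ a^{s'}\,b\,a^{t'+\ell(w)}\big)\qquad\text{with } s'\ne t'.$$
This output is not in family 1 or 3, because of the position of $b$. It is not in family 2, by (4). This contradicts the equivalence of $S$ and $T$. ∎

Propositions 7.1 and 7.2 complete the proof of Theorem 3.2.

## 8. Conclusions

One-way definability is PSPACE-complete for functional and for finite-valued two-way transducers, so it is no harder than emptiness of two-way automata. The proof needs only that the number of outputs is sublinear, and a linear number of outputs already makes the problem undecidable. The size of the constructed transducer is optimal up to the constant in the top exponent.

The lower bound of Proposition 3.3 uses reversals inside the input. We have not determined whether sweeping transducers of size $O(n)$ over a fixed alphabet can also require $2^{2^{\Omega(n)}}$ states.
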